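\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Clm}[Thm]{Claim}
\newtheorem*{Ma}{Main Theorem 1}
\newtheorem*{Mb}{Main Theorem 1'}
\newtheorem*{Mc}{Main Theorem 2}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\be}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\LE}{\bar\Delta^E}

\title[The optimal rate in eigenvalue pinching]{The optimal rate in eigenvalue pinching without positive Ricci curvature or a diameter bound}
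\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Aino proved that a closed $n$-manifold with $\Ric\ge-Kg$ and $\diam\le D$ is Gromov--Hausdorff close to the sphere when the $n$-th eigenvalue $\lambda$ of the connection Laplacian associated with Obata's equation is small, with the rate $\lambda^{1/(1000n^2)}$. We remove the diameter bound and find the optimal rate. It is $\lambda^{1/2}$ for $n=2$, $(\lambda\log(1/\lambda))^{1/2}$ for $n=3$ and $\lambda^{2/(n+1)}$ for $n\ge4$. We also replace the Ricci bound by a local $L^p$ condition and obtain the optimal rate for every $p>n/2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This article determines how close to the unit sphere $S^n$ a manifold has to be if Obata's equation is almost solvable on it. All manifolds are closed, connected and of dimension $n\ge2$.

Obata \cite{Ob} showed that $\nabla^2f+fg=0$ has a non-constant solution only on $S^n$. When $\Ric\ge(n-1)g$, Petersen \cite{Pe} and Aubry \cite{Au1} proved a stable version: $M$ is Gromov--Hausdorff close to $S^n$ if the $n$-th non-zero eigenvalue of the Laplacian is close to $n$. Aubry also showed that $n-1$ eigenvalues do not suffice. The natural setting for these results is the Euclidean bundle $E=TM\oplus\R\be$ with the metric connection
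\begin{equation}\label{conn}
\nabla^E(X+f\be)=(\nabla X+fg)+(df-X^\flat)\otimes\be .
\end{equation}
Its parallel sections are $\nabla f+f\be$, where $f$ solves Obata's equation. Let $0\le\lambda_1(\LE)\le\lambda_2(\LE)\le\cdots$ be the spectrum of $\LE=(\nabla^E)^*\nabla^E$. Aino found that in these terms the curvature need not be positive.

\begin{Thm}[{\cite[Main Theorem 1]{Ai} and the remark after it}]\label{aino}
If $\Ric\ge-Kg$, $\diam M\le D$ and $\lambda_n(\LE)\le\eta(n,K,D)$, then
\[
d_{GH}(M,S^n)\le C(n,K,D)\,\lambda_n(\LE)^{1/(1000n^2)}.
\]
\end{Thm}

Aino points out that the exponent may be far from optimal. We know of no later improvement. Other quantitative forms of Obata's theorem, such as \cite{CMS}, assume a positive lower bound on the Ricci curvature.

We work under the integral curvature condition of Petersen--Wei \cite{PW} and Dai--Wei--Zhang \cite{DWZ}. Let $\rho\ge0$ be the negative part of the lowest eigenvalue of $\Ric$, and put
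\[
k(p,R):=\sup_{x\in M}R^2\Big(\fint_{B_R(x)}\rho^p\Big)^{1/p},
\]
with the usual meaning for $p=\infty$. For $p\in(n/2,\infty]$ and $0<\lambda\le1/3$, define
\[
b:=2-\frac{n-1}{p},\qquad
\Theta(\lambda):=\begin{cases}
\lambda^{1/2}&(n=2),\\
(\lambda\log(1/\lambda))^{1/2}&(n=3),\\
\lambda^{b/(2b+n-3)}&(n\ge4).
\end{cases}
\]

\begin{Ma}
For $n\ge2$ and $p\in(n/2,\infty]$ there is $\epsilon_0(n,p)>0$, and for each $R>0$ there are positive constants $\eta(n,p,R)$ and $C(n,p,R)$, with the following property. If $k(p,R)\le\epsilon_0$, $0<\lambda\le\eta$ and $\lambda_n(\LE)\le\lambda$, then there is a smooth map $\Psi\colon M\to S^n$ of degree one such that
\[
|d_{S^n}(\Psi(x),\Psi(y))-d(x,y)|\le C\,\Theta(\lambda)\qquad(x,y\in M).
\]
In particular $d_{GH}(M,S^n)\le C\Theta(\lambda)$. Moreover, $\lambda_{n+1}(\LE)\le C\lambda$.
\end{Ma}

The bound $\Ric\ge-Kg$ gives $k(\infty,R)\le\epsilon_0$ for $R=(\epsilon_0/K)^{1/2}$. Theorem \ref{aino} therefore improves as follows.

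\begin{Cor}\label{point}
If $\Ric\ge-Kg$, $0<\lambda\le\eta(n,K)$ and $\lambda_n(\LE)\le\lambda$, then
\[
d_{GH}(M,S^n)\le C(n,K)\begin{cases}
\lambda^{1/2}&(n=2),\\
(\lambda\log(1/\lambda))^{1/2}&(n=3),\\
\lambda^{2/(n+1)}&(n\ge4).
\end{cases}
\]
\end{Cor}

For small $\eta$, such an $M$ is diffeomorphic to $S^n$ by \cite[Theorem A.1.12]{CC}. There is also a formulation for functions. Here $\|\cdot\|_q$ is the $L^q$ norm for the normalized volume measure.

\begin{Mb}
Let $k(p,R)\le\epsilon_0$ and $0<\delta^2\le\eta$. If $\|\nabla^2f+fg\|_2\le\delta\|f\|_2$ on an $n$-dimensional subspace of $C^\infty(M)$, then $d_{GH}(M,S^n)\le C\Theta(\delta^2)$.
\end{Mb}

The rate cannot be improved for any $n$ and $p$, and for $n\ge3$ the range of $p$ cannot be enlarged.

\begin{Mc}
\textup{(i)} Let $n\ge2$, $p\in(n/2,\infty]$ and $R>0$. There is $c>0$ such that, for every small $\lambda>0$, some metric $g$ on $S^n$ satisfies
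\[
k(p,R)\le\epsilon_0,\qquad\lambda_{n+1}(\LE)\le\lambda,\qquad d_{GH}((S^n,g),S^n)\ge c\,\Theta(\lambda).
\]

\textup{(ii)} Let $n\ge3$, $1\le p\le n/2$ and $R>0$. There are metrics $g_i$ on $S^n$ with $k(p,R)\to0$, $\lambda_{n+1}(\LE)\to0$ and $\liminf\diam(S^n,g_i)>\pi$.
\end{Mc}

Without a diameter bound, different eigensections could concentrate in distant parts of $M$. We exclude this by showing that a single small eigenvalue controls the diameter.

\begin{Prop}\label{diam}
There are positive constants $\eta(n,p,R)$ and $D(n,p,R)$ such that $k(p,R)\le\epsilon_0$ and $\lambda_1(\LE)\le\eta$ imply $\diam M\le D$.
\end{Prop}

This also removes the diameter hypothesis from the multi-suspension theorem \cite[Theorem A.1]{Ai}.

\begin{Rem}
An oriented immersed hypersurface of $\R^{n+1}$ with shape operator $A$ satisfies $\lambda_{n+1}(\LE)\le2\|A-\Id\|_2^2$ by \cite[Proposition 1.7]{Ai}. So if $k(p,R)\le\epsilon_0$, $\|A-\Id\|_2\le\delta$ and $\delta$ is small, then $d_{GH}(M,S^n)\le C\Theta(\delta^2)$.
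\end{Rem}

\begin{Rem}
Two steps of the proof argue by contradiction, so $\eta$ and $C$ are not explicit. We do not treat the endpoint $n=2$, $p=1$, or the case where $k(p,R)$ is bounded but not small.
\end{Rem}

The map $\Psi$ is a version of Petersen's eigenfunction map. The wedge product of eigensections and the use of the orientation cover come from \cite{Au1} and \cite{Ai}. One-sided gradient bounds obtained from the Bochner formula are familiar from the theory of splitting maps \cite{CN}. Identities like the one in Lemma \ref{lower} are applied to Green functions in \cite{BS}, and the last step uses a pencil of curves in the spirit of \cite{Se}. Unlike \cite{Ai}, we do not use the segment inequality.

The paper is arranged as follows. In section 2, we study one almost parallel section and prove Proposition \ref{diam}. In section 3, we construct $\Psi$ and show that its degree is one. In section 4, we estimate its distortion. The main point there is an almost concavity property (Claim \ref{concave}), which prevents $d\Psi$ from degenerating quickly at small scales. In section 5, we give the examples for Main Theorem 2.

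\section{Single section pinching}
After recalling the analytic tools, we show that an almost parallel section acts on eigenfunctions as a lowering operator. The diameter bound is deduced from this.

\subsection{Basic estimates}
Our sign convention is $\Delta=\tr\nabla^2$. We write $P_t=e^{t\Delta}$, $H_t$ for the heat kernel, $V(x,r)=\Vol B_r(x)$ and $\beta=2-n/p>0$. Positive constants $C,c$ depend only on $n,p,R$ unless stated otherwise.

\begin{Prop}\label{tools}
There is $\epsilon_0(n,p)>0$ such that $k(p,R)\le2\epsilon_0$ implies the following.
\begin{itemize}
\item[(i)] For $0<r\le s\le1$,
\[
V(x,s)\le C(s/r)^nV(x,r),\qquad V(x,r)\le(1+Cr^{\beta/2})\,\omega_nr^n,
\]
where $\omega_n$ is the volume of the Euclidean unit ball. Also $k(p,1)\le C$, and $V(x,L)\le Ce^{CL}V(x,1)$ for all $L$.
\item[(ii)] For $0<t\le3$ and $d=d(x,y)$,
\[
H_t(x,y)\ge\frac{e^{-Cd^2/t}}{CV(x,\sqrt t)},\qquad
H_t(x,y)+\sqrt t\,|\nabla H_t(x,y)|\le\frac{Ce^{-d^2/(Ct)}}{V(x,\sqrt t)}.
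\]
\item[(iii)] If $t\ge1$ and $d(x,y)\le10$, then $H_t(x,\cdot)\le CH_{t+1}(y,\cdot)$.
\item[(iv)] If $r\le1$, $\chi\ge0$ and $\Delta v\ge-\chi$ on $B_r(x)$, then
\[
v(x)\le C\fint_{B_r(x)}v_++Cr^2\Big(\fint_{B_r(x)}\chi^p\Big)^{1/p}.
\]
\end{itemize}
\end{Prop}

These facts are known. Part (i) is the volume comparison of \cite{PW}; see \cite[Section 2.1]{DWZ}. The local Sobolev inequality of \cite{DWZ} gives the Gaussian upper bound and, by Moser iteration, (iv); see \cite{SC}. Zhang and Zhu \cite[Theorem 1.1]{ZZ} prove the Li--Yau inequality $c|\nabla\log u|^2\le\partial_t\log u+C/t$ for positive solutions of the heat equation on bounded time intervals. It gives (iii) and the Gaussian lower bound. Combined with the Gaussian bound for $t\,\partial_tH_t$ \cite{Da}, it also gives the gradient bound. We fix this $\epsilon_0$. The factor $2$ makes the proposition apply to double covers of manifolds with $k(p,R)\le\epsilon_0$.

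We also need the following standard inequality.

\begin{Lem}\label{form}
For a bounded function $\cV\ge0$, a number $\mu>0$ and $v\in W^{1,2}(M)$,
\[
\int\cV v^2\le\|(\mu-\Delta)^{-1}\cV\|_\infty\int(|\nabla v|^2+\mu v^2).
\]
\end{Lem}
\begin{proof}
We may assume $\cV\not\equiv0$, so that $u=(\mu-\Delta)^{-1}\cV>0$. Then
\[
\int\frac{\cV v^2}{u}=\int\big(\mu v^2+\langle\nabla u,\nabla(v^2/u)\rangle\big)\le\int(\mu v^2+|\nabla v|^2).\qedhere
\]
\end{proof}

\subsection{A lowering identity}
On the sphere, the next lemma says that a partial derivative of a homogeneous harmonic function of degree $\gamma$ on $\R^{n+1}$ is harmonic of degree $\gamma-1$. We write $Xu=\langle X,\nabla u\rangle$.

\begin{Lem}\label{lower}
Let $S=X+f\be\in\Gamma(E)$ and $|\gamma|\le\gamma_0$. Suppose $\Delta u=\mu u-\chi$ with $\mu=-\gamma(\gamma+n-1)$. Put
\[
Y:=Xu+\gamma fu,\qquad\mu':=-(\gamma-1)(\gamma+n-2)=\mu+n-2+2\gamma .
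\]
Then, for every smooth $\varphi$,
\[
\Big|\int Y(\Delta\varphi-\mu'\varphi)\Big|\le C(n,\gamma_0)\int\big\{|\nabla^ES|(|u|+|\nabla u|)+|S||\chi|\big\}(|\varphi|+|\nabla\varphi|).
\]
\end{Lem}
\begin{proof}
Let $\approx$ denote equality up to an error of this size. By \eqref{conn}, we may replace $\nabla X$ by $-fg$ and $\nabla f$ by $X$. Integration by parts gives
\[
-\int uX\varphi\approx\int\varphi(Xu-nfu),\qquad-\int f\langle\nabla u,\nabla\varphi\rangle\approx\int\varphi(Xu+\mu fu).
\]
Adding these, we get
\begin{equation}\label{l1}
\int fu\,\Delta\varphi\approx\int\varphi\big(2Xu+(\mu-n)fu\big).
\end{equation}
The divergence of $(Xu)\nabla\varphi+(X\varphi)\nabla u-\langle\nabla u,\nabla\varphi\rangle X$ is
\[
Xu\,\Delta\varphi+X\varphi\,\Delta u+\langle\nabla_{\nabla u}X,\nabla\varphi\rangle+\langle\nabla_{\nabla\varphi}X,\nabla u\rangle-\langle\nabla u,\nabla\varphi\rangle\dv X .
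\]
Hence
\begin{equation}\label{l2}
\begin{split}
\int Xu\,\Delta\varphi&\approx-\mu\int uX\varphi-(n-2)\int f\langle\nabla u,\nabla\varphi\rangle\\
&\approx\int\varphi\big((\mu+n-2)Xu-2\mu fu\big).
\end{split}
\end{equation}
Add $\gamma$ times \eqref{l1} to \eqref{l2}, and use $\gamma(\mu-n)-2\mu=\gamma\mu'$.
\end{proof}

\subsection{The diameter bound}
\begin{proof}[Proof of Proposition \ref{diam}]
Suppose that $M_i$ satisfy $k(p,R)\le\epsilon_0$, $\lambda_1(\LE)\to0$ and $\diam M_i\to\infty$. We omit the index $i$. Let $S=X+f\be$ be a first eigensection with $\max|S|=|S|(o)=1$, and put $m=\Vol/V(o,1)$.

Call a sequence of functions \emph{negligible} if its $L^1(B_L(o),m)$ norms are at most $Ce^{CL}$ for all $i$ and $L$, and tend to $0$ for each fixed $L$. Multiplication by a function bounded by $Ce^{Cd(o,\cdot)}$ preserves this property. By Proposition \ref{tools}, $P_1$ sends a negligible sequence to one that tends to $0$ \emph{locally uniformly}, that is, uniformly on each $B_L(o)$.

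From $\Delta|S|^2=2|\nabla^ES|^2-2\lambda_1(\LE)|S|^2$ we get
\[
P_1(1-|S|^2)+2\int_0^1P_t|\nabla^ES|^2\,dt\le1-|S|^2+2\lambda_1(\LE).
\]
Evaluate this at $o$ and at an arbitrary point, and use the Gaussian lower bound. It follows that $1-|S|^2$ and $|\nabla^ES|$ are negligible.

We first show that $f$ comes close to both $1$ and $-1$ near every point.

\begin{Clm}\label{poles}
If $0<\kappa<1/2$ and $d(o,x)$ stays bounded, then
\[
\liminf m\big(B_{10}(x)\cap\{\pm f>1-\kappa\}\big)>0\quad\text{for each sign}.
\]
\end{Clm}
\begin{proof}[Proof of Claim \ref{poles}]
By the symmetry $S\mapsto-S$, it suffices to treat the plus sign. Given $\epsilon>0$, choose $a\in(0,1)$ such that
\[
\frac{a(1-t^2)}{\sqrt{1-a^2t^2}}\ge\sqrt{1-t^2}-\epsilon\qquad(|t|\le1).
\]
Put $\psi=(3+\arcsin(af)-d(x,\cdot)/2)_+$. Then $\psi$ is supported in $B_{10}(x)$, $\psi\le5$, and $\psi\ge1/2$ on $B_1(x)$. We have $|X|\le\sqrt{1-f^2}$, and both $Xf-(1-f^2)$ and $\dv X+nf$ are negligible. So for $N\ge2$ the identity $\int\dv(\psi^NX)=0$ gives
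\[
\int\psi^{N-1}\Big(\frac N2\sqrt{1-f^2}-nf\psi\Big)dm\le\epsilon N\int\psi^{N-1}dm+o(1).
\]
The bracket is always at least $-n\psi$. It is at least $\psi$ where $f\le-1/2$. If $N=N(n,\kappa)$ is large, it is also at least $\psi$ where $-1/2\le f\le1-\kappa$. Therefore
\[
2^{-N}m(B_1(x))\le(n+1)5^N m\big(B_{10}(x)\cap\{f>1-\kappa\}\big)+\epsilon N5^{N}m(B_{10}(x))+o(1).
\]
The claim follows from volume doubling if $\epsilon$ is small enough.
\end{proof}

Fix $\gamma\in(-1/2,0)$, to be chosen close to $0$. The constants $C$ below do not depend on $\gamma$. Let $\mu>0$ and $\mu'$ be as in Lemma \ref{lower}. Take $y$ with $d(o,y)\to\infty$, and define
\[
u=\alpha\int_1^\infty e^{-\mu t}H_t(y,\cdot)\,dt,\qquad\chi=\alpha e^{-\mu}H_1(y,\cdot),
\]
where $\alpha>0$ is chosen so that $u(o)=1$. Then $\Delta u=\mu u-\chi$. By Proposition \ref{tools} (iii), $u(x)\le Cu(x')$ when $d(x,x')\le10$, so $u(x)\le Ce^{Cd(x,x')}u(x')$ in general. Since $u(y)\ge c\alpha/V(y,1)$, the Gaussian upper bound gives $\chi\le Ce^{-d(y,\cdot)^2/C}u$. Thus $\chi$ is negligible, and
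\begin{equation}\label{Pu}
P_tu-e^{\mu t}u\to0\quad\text{locally uniformly}\qquad(t=1,2).
\end{equation}
The formula $u=P_1u-\int_0^1P_t\Delta u\,dt$ and the gradient bound for $H_t$ give $|\nabla u|\le Cu$.

Put $Y=Xu+\gamma fu$. Then $|Y-\gamma fu|\le C\sqrt{1-f^2}\,u$. Hence, for a small $\kappa=\kappa(\gamma)$,
\begin{equation}\label{sign}
Y\le-\tfrac12|\gamma|u\ \text{ on }\{f>1-\kappa\},\qquad Y\ge\tfrac12|\gamma|u\ \text{ on }\{f<-1+\kappa\}.
\end{equation}
If $|\varphi|\le1$ and $\varphi$ is supported in $B_L(o)$, then
\[
|P_s\varphi|+|\nabla P_s\varphi|\le C_Ls^{-1/2}e^{-d(o,\cdot)^2/C}\qquad(0<s\le2).
\]
By Lemma \ref{lower}, the $s$-derivative of $e^{-\mu's}\int YP_s\varphi\,dm$ is therefore $o(1)s^{-1/2}$, uniformly in $\varphi$. So $P_tY-e^{\mu't}Y$ is negligible for $t=1,2$. Put $Z=e^{-\mu'}P_1Y$. Then $|Z|\le Cu$, the difference $Z-Y$ is negligible, and
\begin{equation}\label{PZ}
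P_tZ-e^{\mu't}Z\to0\quad\text{locally uniformly}\qquad(t=1,2).
\end{equation}

Define
\[
A=\sup_L\,\limsup_{i\to\infty}\,\sup_{B_L(o)}Z/u<\infty.
\]
Claim \ref{poles} and \eqref{sign} show that $A>0$. Along a subsequence, there are points $x$ at bounded distance from $o$ with $Z(x)\ge(1-|\gamma|)Au(x)$. The negative part of $v=Au-Z$ tends to $0$ locally uniformly and is at most $Cu$. So Proposition \ref{tools} (iii) gives $P_1v(x')\le CP_2v(x)+o(1)$, uniformly for $x'\in B_{10}(x)$. By \eqref{Pu}, \eqref{PZ} and $\mu'\ge\mu-2|\gamma|$,
\begin{align*}
Ae^\mu u(x')-e^{\mu'}Z(x')&\le CA\big(e^{2\mu}-(1-|\gamma|)e^{2\mu'}\big)u(x)+o(1)\\
&\le C_1|\gamma|Au(x')+o(1).
\end{align*}
Choose $\gamma$ with $C_1|\gamma|\le1/2$. Then $Z>0$ on $B_{10}(x)$ for large $i$. Since $Z-Y$ is negligible, this contradicts \eqref{sign} and Claim \ref{poles}.
\end{proof}

\section{Pinching of $n$ sections}
In this section and the next, we assume the hypotheses of Main Theorem 1, put $\delta=\lambda^{1/2}$, and decrease $\eta$ whenever necessary. If $M$ is not orientable, we pull its first $n$ eigensections back to the orientation cover and work there, still writing $M$. This case is excluded in Corollary \ref{orient}.

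By Proposition \ref{diam}, $\diam M\le C$. Proposition \ref{tools} then gives $\|\rho\|_p\le C$ and
\[
H_1\ge\frac c{\Vol M},\qquad H_t\le\frac{Ct^{-n/2}}{\Vol M}\quad(t\le1).
\]
The first bound gives a uniform Poincar\'e inequality. The second gives $\|P_t\rho\|_\infty\le Ct^{-n/(2p)}$ for $t\le1$, so $\|(\mu-\Delta)^{-1}\rho\|_\infty\le1/2$ for some $\mu\le C$. By Lemma \ref{form} and the Bochner formula, every $1$-form $\alpha$ satisfies
\begin{equation}\label{gaff}
\|\nabla\alpha\|_2\le C(\|d\alpha\|_2+\|\dv\alpha\|_2+\|\alpha\|_2).
\end{equation}

\subsection{The approximation map}
Let $S_1,\dots,S_n$ be the first $n$ eigensections, orthonormal for the normalized measure. They are bounded, because $\Delta|S_j|^2\ge-2\lambda|S_j|^2$ implies $|S_j|^2\le e^{2\lambda}P_1|S_j|^2\le C$. Orient $E$ by putting $\be$ last, and define $S_{n+1}$ by $\langle S_{n+1},\cdot\rangle=\det(S_1,\dots,S_n,\cdot)$. Then
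\begin{equation}\label{Sj}
|S_j|\le C,\qquad\|\nabla^ES_j\|_2\le C\delta\qquad(1\le j\le n+1).
\end{equation}
The Poincar\'e inequality gives $\|\langle S_j,S_l\rangle-\delta_{jl}\|_2\le C\delta$ for $j,l\le n$. The section $S_{n+1}$ is pointwise orthogonal to the others, and
\[
|S_{n+1}|^2=\det(S_1,\dots,S_{n+1})=\det(\langle S_j,S_l\rangle)_{j,l\le n}.
\]
So the same estimate holds for $j,l\le n+1$, and $\|\det(S_1,\dots,S_{n+1})-1\|_2\le C\delta$. In particular,
\begin{equation}\label{next}
\lambda_{n+1}(\LE)\le C\lambda .
\end{equation}

Write $S_j=X_j+f_j\be$ and define
\[
F_j:=e^nP_1f_j,\qquad F:=(F_1,\dots,F_{n+1}),\qquad T_j:=\nabla F_j+F_j\be .
\]
We regard $T=(T_1,\dots,T_{n+1})$ as a linear map $\R^{n+1}\to E_x$. Its failure to be an oriented isometry is measured by
\[
h:=T^*T-\Id,\qquad w:=|h|+|\det T-1|.
\]

\begin{Lem}\label{F}
We have
\begin{gather*}
|F|+|dF|+w\le C,\qquad|\Delta F+nF|+|\nabla(\Delta F+nF)|\le C\delta,\\
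\|\nabla^ET_j\|_2+\|w\|_2+\|\nabla w\|_2\le C\delta,\qquad|\nabla w|\le C(1+|\nabla^2F|).
\end{gather*}
\end{Lem}
\begin{proof}
We drop the index $j$. The operator $P_{1/2}$ is uniformly bounded from $L^2$ to $W^{1,\infty}$, so $F$, $dF$ and $w$ are bounded. Since
\[
\Delta f+nf=\dv(\nabla f-X)+(\dv X+nf),
\]
\eqref{Sj} gives $\|\Delta f+nf\|_{W^{-1,2}}\le C\delta$. Let $\hat f_l$ be the coefficients of $f$ in an orthonormal eigenbasis of $-\Delta$ with eigenvalues $a_l$. The last estimate reads
\[
\sum_l\frac{(a_l-n)^2}{1+a_l}\hat f_l^2\le C\delta^2 .
\]
It implies $\|P_{1/2}(\Delta+n)f\|_2\le C\delta$, and hence the pointwise bounds on $\Delta F+nF$. As $(1+a)|e^{n-a}-1|\le C|a-n|$ for $a\ge0$, it also implies $\|F-f\|_{W^{1,2}}\le C\delta$.

Now $\alpha=dF-X^\flat$, $d\alpha$ and $\dv\alpha$ are all $O(\delta)$ in $L^2$. By \eqref{gaff}, so is $\nabla\alpha$. Thus $\|T_j-S_j\|_2+\|\nabla^ET_j\|_2\le C\delta$. The remaining assertions follow from the estimates for the $S_j$ and from
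\[
|\nabla w|\le C\sum_j|\nabla^ET_j|=C\sum_j|\nabla^2F_j+F_jg|.\qedhere
\]
\end{proof}

We have $TT^*\be=\sum_jF_j\nabla F_j+|F|^2\be$ and $|TT^*-\Id|=|h|$. Therefore
\begin{equation}\label{rad}
\big||F|^2-1\big|\le w,\qquad\Big|\sum_jF_j\nabla F_j\Big|\le w .
\end{equation}
The function $|F|^2-1$ is uniformly Lipschitz and is $O(\delta)$ in $L^2$. By volume doubling it tends to $0$ uniformly as $\lambda\to0$. We may thus assume $1/2\le|F|\le2$, and define
\[
\Psi:=F/|F|\colon M\to S^n .
\]
Orient $S^n$ by putting the outer normal last. The Jacobian $J$ of $\Psi$ satisfies $\det T=|F|^{n+1}J$. With $|d\Psi|$ denoting the operator norm, we get
\begin{equation}\label{J}
|J-1|\le Cw,\qquad|d\Psi|\le1+Cw\le C .
\end{equation}
Hence $\deg\Psi\cdot\Vol S^n=(1+O(\delta))\Vol M$. It follows that $1\le\deg\Psi\le C$ and $c\le\Vol M\le C$. From now on, $cr^n\le V(x,r)\le Cr^n$ for $r\le1$, and $H_t\le Ct^{-n/2}$ for $t\le1$. The latter yields the Sobolev inequalities and the Nash inequality on $M$ with uniform constants \cite{SC}.

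Let $\nu$ be the image of the measure $w\,d\Vol$ under $\Psi$. For a Lipschitz function $\varphi$ on $M$ and a regular value $z$, put
\[
\Psi_*\varphi(z):=\sum_{\Psi(y)=z}\varphi(y)\sgn J(y).
\]
The area formula gives $\int_{S^n}\zeta\,\Psi_*\varphi=\int_M\zeta(\Psi)\varphi J$ for bounded $\zeta$.

\begin{Lem}\label{BV}
If $\varphi$ is $1$-Lipschitz, then $\Psi_*\varphi$ has bounded variation, and
\[
|D\Psi_*\varphi|\le\deg\Psi\cdot\Vol_{S^n}+C\nu
\]
as measures.
\end{Lem}
\begin{proof}
Let $\Xi$ be a smooth vector field on $S^n$, and let $\alpha$ be its contraction with the volume form. Then
\[
\Big|\int_{S^n}\Psi_*\varphi\,\dv\Xi\Big|=\Big|\int_Md\varphi\wedge\Psi^*\alpha\Big|\le\int_M|\Xi|(\Psi)\,|d\Psi|^{n-1}.
\]
By \eqref{J}, $|d\Psi|^{n-1}\le J+Cw$.
\end{proof}

\subsection{Degree and orientability}
We use Lemma \ref{lower} again, this time to show that the eigenfunctions of $M$ almost factor through $\Psi$.

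\begin{Prop}\label{deg}
If $\eta$ is small enough, then $\deg\Psi=1$.
\end{Prop}
\begin{proof}
Otherwise there is a sequence $M_i$ with $\lambda\to0$ and $\deg\Psi_i=N\ge2$. Call a sequence of functions $\varphi_i$ on $M_i$ \emph{spherical} if every subsequence has a further subsequence along which $\|\varphi_i-Q\circ\Psi_i\|_\infty\to0$ for some $Q\in C^0(S^n)$.

Finite sums and products of spherical sequences are spherical, and $F_j$ is spherical. For uniformly Lipschitz $\varphi_i$, it suffices to check the convergence in $L^2$. A sequence that is uniformly approximable by spherical sequences is spherical. Indeed, along a diagonal subsequence the corresponding functions $Q$ form a Cauchy sequence, since $\Psi_i$ is onto.

The heat kernel bounds show that the number of eigenvalues of $-\Delta$ below any fixed level is uniformly bounded. They also show that the corresponding normalized eigenfunctions are uniformly bounded and uniformly Lipschitz.

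Let $u_i$ be normalized eigenfunctions with eigenvalues $\gamma_i(\gamma_i+n-1)$, where $0\le\gamma_i\to\gamma<\infty$. We prove by induction on $\lfloor\gamma\rfloor$ that $u_i$ is spherical. If $\gamma=0$, then $u_i$ is eventually constant by the Poincar\'e inequality. Let $\gamma>0$, and put $Y_j=\langle\nabla F_j,\nabla u_i\rangle+\gamma_iF_ju_i$. By \eqref{rad},
\begin{equation}\label{euler}
\Big\|\sum_jF_jY_j-\gamma u_i\Big\|_2\to0 .
\end{equation}
Lemma \ref{lower}, applied with $S=T_j$ and $\chi=0$, gives
\[
\|\Delta Y_j+(\gamma-1)(\gamma+n-2)Y_j\|_{W^{-1,2}}\to0.
\]
So, up to $o(1)$ in $L^2$, $Y_j$ is a bounded combination of boundedly many eigenfunctions whose eigenvalues tend to $(\gamma-1)(\gamma+n-2)$. If $\gamma<1$, this number is negative. Then $Y_j\to0$, which contradicts \eqref{euler}. If $\gamma\ge1$, the induction hypothesis applies to these eigenfunctions, and \eqref{euler} shows that $u_i$ is spherical.

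Now take $x_i\in M_i$ and $\varphi_i=d(x_i,\cdot)$. We have $|\varphi_i-P_t\varphi_i|\le C\sqrt t$. Moreover, $P_t\varphi_i$ differs from its spectral projection to $[0,\Lambda]$ by at most $Ct^{-n/4}e^{-\Lambda t/2}$. Hence $\varphi_i$ is spherical. Pass to a subsequence with $\|\varphi_i-Q\circ\Psi_i\|_\infty\to0$ and $\Psi_i(x_i)\to z$. Then $Q(z)=0$, and $(\Psi_i)_*\varphi_i\to NQ$ as distributions. Since $\nu(S^n)\to0$, Lemma \ref{BV} shows that $Q$ is $1$-Lipschitz.

For fixed $s\in(0,1)$ it follows that $\Psi_i^{-1}(B_s(z))\subset B_{s+o(1)}(x_i)$. By \eqref{J} and Proposition \ref{tools} (i),
\[
N\Vol B_s(z)=\int_{\Psi_i^{-1}(B_s(z))}J\le(1+Cs^{\beta/2})\,\omega_ns^n+o(1).
\]
For small $s$ this contradicts $N\ge2$.
\end{proof}

\begin{Cor}\label{orient}
The original manifold is orientable.
\end{Cor}
\begin{proof}
Suppose not, and let $\sigma$ be the deck transformation of the orientation cover. It fixes $S_1,\dots,S_n$ and reverses the orientation of $E$. So $F_j\circ\sigma=F_j$ for $j\le n$, and $F_{n+1}\circ\sigma=-F_{n+1}$. Thus $(F_2,\dots,F_{n+1})$ is a section of a rank $n$ vector bundle on the quotient. Perturb it slightly so that it is transverse to the zero section. We obtain a map homotopic to $\Psi$ for which $(1,0,\dots,0)$ is a regular value with $\sigma$-invariant preimage. As $\sigma$ has no fixed point, $\deg\Psi$ is even. This contradicts Proposition \ref{deg}.
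\end{proof}

\section{Proof of Main Theorems 1 and 1'}
It remains to bound the distortion of $\Psi$. Write $\Theta=\Theta(\lambda)$, and put
\[
\tau:=\begin{cases}\lambda^{1/(2b)}&(n=2),\\ \lambda^{1/(2b+n-3)}&(n\ge3),\end{cases}\qquad
\cI(r):=\begin{cases}1&(n=2),\\ \log(1/r)&(n=3),\\ r^{3-n}&(n\ge4).\end{cases}
\]
The scale $\tau$ balances the curvature error against the pinching error. We have
\begin{equation}\label{scales}
\tau^2\le\tau^b\le\Theta,\qquad\delta\le\Theta,\qquad\lambda\,\cI(\tau)\le C\Theta^2 .
\end{equation}

\subsection{Estimates along segments}
We begin with a trace inequality.

\begin{Lem}\label{trace}
Let $0<r\le1/2$. Suppose that $0\le\cV\le Cr^{1-n}$, and that $\int_{B_s(x)}\cV\le Cs$ for all $x$ and all $s\ge r$. Then $\int\cV w^2\le C\lambda\,\cI(r)$.
\end{Lem}
\begin{proof}
Summing the Gaussian bound over annuli gives $P_t\cV\le C\min\{r^{1-n},t^{(1-n)/2}\}$ for $t\le1$. Hence $P_t\cV\le C$ for $t\ge1$, and
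\[
(1-\Delta)^{-1}\cV=\int_0^\infty e^{-t}P_t\cV\,dt\le C\cI(r).
\]
Apply Lemmas \ref{form} and \ref{F}.
\end{proof}

For a unit vector $v\in\R^{n+1}$, the Bochner formula and Lemma \ref{F} give
\begin{equation}\label{boch}
\Delta|\nabla(v\cdot F)|^2\ge2|\nabla^2(v\cdot F)|^2-C(1+\rho),\qquad|\Delta(v\cdot F)^2|\le C .
\end{equation}
Note that $h(v,v)=|\nabla(v\cdot F)|^2+(v\cdot F)^2-1$. We apply Proposition \ref{tools} (iv) to $h(v,v)$ and to $\pm(|F|^2-1)$. This gives
\begin{equation}\label{oneside}
h(x)\le C\cE_0(x)\Id,\qquad\big||F|^2(x)-1\big|\le C\cE_0(x),
\end{equation}
where
\[
\cE_0(x):=\fint_{B_\tau(x)}w+\tau^2+\tau^2\Big(\fint_{B_\tau(x)}\rho^p\Big)^{1/p}.
\]

\begin{Prop}\label{upper}
For all $x,y\in M$, we have $d_{S^n}(\Psi(x),\Psi(y))\le d(x,y)+C\Theta$.
\end{Prop}
\begin{proof}
By \eqref{oneside}, $|d\Psi|\le1+C\cE_0$. Let $\gamma$ be a unit speed minimal geodesic from $x$ to $y$. The function
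\[
\cV(x')=\tau^{-n}\big|\{t:d(x',\gamma(t))<\tau\}\big|
\]
satisfies the hypotheses of Lemma \ref{trace} with $r=\tau$. By H\"older's inequality and \eqref{scales},
\[
\int\cE_0(\gamma(t))\,dt\le C\Big(\int\cV w^2\Big)^{1/2}+C\tau^2+C\tau^{2-(n-1)/p}\|\rho\|_p\le C\Theta .\qedhere
\]
\end{proof}

For the opposite inequality we work with segments in the target. For $z\in S^n$, put
\[
U(z,s):=\Psi^{-1}(B_s(z)),\qquad W(z,s):=s^{-n}\int_{U(z,s)}w=s^{-n}\nu(B_s(z)).
\]
Let $\tau_*=\max\{\tau,\Theta\}$.

\begin{Lem}\label{large}
For $\tau_*\le s\le1/2$, we have $\Vol U(z,s)\le Cs^n$ and $W(z,s)\le C\tau^{1/6}$. Moreover, every unit speed minimal geodesic $\gamma$ of $S^n$ satisfies
\[
\int W(\gamma(t),s)^2\,dt\le C\Theta^2 .
\]
\end{Lem}
\begin{proof}
Let $q=2n/(n-2)$ if $n\ge3$, and $q=4$ if $n=2$. We check first that
\begin{equation}\label{small}
\delta s^{-n/q}\le\tau^{1/6}.
\end{equation}
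For $n\le3$ we have $\delta=\tau^b$, $b>2/3$ and $n/q=1/2$, which gives \eqref{small}. For $n\ge4$ we have $\delta=\tau^{b+(n-3)/2}$. If $b\ge1$, then $s\ge\tau$ bounds the left side by $\tau^{b-1/2}$. If $b<1$, then $s\ge\tau^b$ bounds it by $\tau^{(n-3-b(n-4))/2}\le\tau^{1/2}$.

The Sobolev inequality gives $\|w\|_q\le C\delta$. By \eqref{J}, the volume $A$ of $U(z,s)$ satisfies
\[
A\le Cs^n+C\int_{U(z,s)}w\le Cs^n+C\delta A^{1-1/q}.
\]
With \eqref{small}, this yields $A\le Cs^n$ and $W(z,s)\le C\delta s^{-n/q}\le C\tau^{1/6}$.

Finally, put $\cV(x)=s^{-n}|\{t:x\in U(\gamma(t),s)\}|$. The volume bound and the Lipschitz bound for $\Psi$ show that Lemma \ref{trace} applies with $r=s$. By the Cauchy--Schwarz inequality,
\[
\int W(\gamma(t),s)^2\,dt\le C\int\cV w^2\le C\lambda\,\cI(\tau)\le C\Theta^2.\qedhere
\]
\end{proof}

\subsection{Estimates at small scales}
In this subsection we assume $\Theta<\tau$, so that $\tau_*=\tau$ and $\delta\le\tau$. We need to control $W(z,s)$ down to the scale $s=\Theta$. Fix a constant $L\ge4+\sup|d\Psi|$ depending only on $n,p,R$, and define
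\[
\cE(z):=W(z,L\tau)+\tau^2+\tau^2\Big(\tau^{-n}\int_{U(z,L\tau)}\rho^p\Big)^{1/p}.
\]
Put $q_0=\min\{p,2\}>1$ and $\theta=\frac12\min\{\frac16,\beta,1-\frac1{q_0}\}$. Lemma \ref{large} gives $\cE(z)\le C\tau^{2\theta}$. Let $\gamma$ be a unit speed minimal geodesic of $S^n$. Each point of $M$ lies in $U(\gamma(t),L\tau)$ for a set of $t$ of length at most $2L\tau$. So the last term of $\cE\circ\gamma$ has $L^p$ norm at most $C\tau^b$, and Lemma \ref{large} gives
\begin{equation}\label{Eq}
\|\cE\circ\gamma\|_{L^{q_0}(dt)}\le C\Theta .
\end{equation}

\begin{Prop}\label{decay}
For $\Theta\le s\le2\tau$, we have $W(z,s)\le C(\tau/s)^\theta\cE(z)$. In particular, $W(z,s)\le C\tau^\theta$.
\end{Prop}
\begin{proof}
The second assertion follows from the first, because $s\ge\tau^2$. After a rotation of $\R^{n+1}$, we may assume $z=(0,\dots,0,1)$. Write $\cE=\cE(z)$ and $u=(F_1,\dots,F_n)$. For $s\le\tau$, put
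\[
U_s:=\{F_{n+1}>0,\ |u|<s\},\qquad Q(s):=s^{-n}\int_{U_s}w,\qquad N(s):=s^{-n}\int_{U_s}w^2 .
\]
Since $U(z,s/2)\subset U_s\subset U(z,3s)$, it suffices to estimate $Q$. The map $u$ is proper from $U_s$ to the Euclidean ball of radius $s$. The homotopy $F/|F|^t$ shows that it has degree one, like $\Psi$. Functions of $u$ with compact support in this ball are extended by zero outside $U_s$.

Let $J_u=\det du$ and $G_{jl}=\delta_{jl}-\langle\nabla u_j,\nabla u_l\rangle=u_ju_l-h_{jl}$ for $j,l\le n$. On $U_\tau$ we have $\cE_0\le C\cE$. So \eqref{oneside} and Lemma \ref{F} give
\[
h\le C\cE\Id,\qquad|F|^2=1+O(\cE),\qquad F_{n+1}=1+O(\cE),\qquad|\Delta u|\le C\tau .
\]
We claim that, on $U_\tau$,
\begin{gather}
|G|+|J_u-1|\le C(w+\cE),\qquad1-J_u=\tfrac12\tr G+O(w^2+\cE),\label{alg1}\\
w\le C\tr G+C(w^2+\cE).\label{alg2}
\end{gather}
Indeed, $T$ is within $Cw$ of an oriented isometry, and $J_u$ is the cofactor of its entry $F_{n+1}$. Hence $J_u=F_{n+1}+O(w)$. Together with $J_u^2=\det(\Id-G)$, this proves \eqref{alg1}. Next, the matrix $C\cE\Id-h$ is non-negative, so its norm is at most its trace. Also
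\[
-\tr h=n+1-|F|^2-\sum_{j\le n+1}|\nabla F_j|^2\le\tr G+C\cE .
\]
Thus $|h|\le C\tr G+C\cE$. Finally, $(\det T)^2=\det(\Id+h)$ gives $|\det T-1|\le C|h|$ where $w$ is small, while $|\det T-1|\le Cw^2$ elsewhere. This proves \eqref{alg2}.

By \eqref{alg1} and the degree formula, $\Vol U_s\le Cs^n(1+Q(s))$. If $Q(s)\le1$, H\"older's inequality therefore gives
\begin{equation}\label{vol}
\Vol U_s\le Cs^n,\qquad s^{2-n}\int_{U_s}(1+\rho)\le C\cE .
\end{equation}

The first claim says that the quadratic errors are of higher order.

\begin{Clm}\label{nash}
If $s\le\tau/4$ and $Q(4s)\le1$, then $N(s)\le C(Q(4s)+\cE)^{1+2/(n+2)}$.
\end{Clm}
\begin{proof}[Proof of Claim \ref{nash}]
By \eqref{boch}, $\Delta\tr h\ge2|\nabla^2F|^2-C(1+\rho)$. Test this with a cutoff $\zeta(u/s)$ that equals $1$ on $U_{2s}$ and is supported in $U_{4s}$. The Laplacian of the cutoff is $O(s^{-2})$. So Lemma \ref{F} and \eqref{vol} give
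\[
s^{2-n}\int_{U_{2s}}|\nabla w|^2\le C(Q(4s)+\cE).
\]
Apply the Nash inequality $\|v\|_2^{2+4/n}\le C(\|\nabla v\|_2^2+\|v\|_2^2)\|v\|_1^{4/n}$ to $v=\zeta(2u/s)w$. Since $w^2\le Cw$, we get $N(s)^{1+2/n}\le C(Q(4s)+\cE)^{1+4/n}$.
\end{proof}

Fix a smooth function $\psi\ge0$ on $[0,\infty)$ that equals $1$ on $[0,1/4]$ and is supported in $[0,1)$. Define
\[
m(s):=s^{-n}\int_{U_s}\psi(|u|^2/s^2)\tr G .
\]
The second claim says that $m$ is almost concave as a function of $\log s$.

\begin{Clm}\label{concave}
If $s\le\tau/4$ and $Q(s)\le1$, then $(s\partial_s)^2m(s)\le C(\cE+N(s))$.
\end{Clm}
\begin{proof}[Proof of Claim \ref{concave}]
Let $\Delta_0$ be the Laplacian of $\R^n$. For $x\in\R^n$ write $t=|x|^2/s^2$. We sum over repeated indices. For a function $\Phi$ on $\R^n$,
\begin{equation}\label{chain}
\Delta(\Phi(u))=(\Delta_0\Phi)(u)-\partial_j\partial_l\Phi(u)\,G_{jl}+\partial_j\Phi(u)\,\Delta u_j .
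\end{equation}
The matrix $\varphi_{jl}(x)=\psi(t)x_jx_l$ is non-negative. So \eqref{boch} gives $\varphi_{jl}(u)\Delta G_{jl}\le Cs^2(1+\rho)$ on $U_s$. Integrate this by parts twice, and use \eqref{chain}, \eqref{alg1}, \eqref{vol} and $s|\Delta u|\le C\cE$. We obtain
\begin{equation}\label{c1}
s^{-n}\int_{U_s}(\Delta_0\varphi_{jl})(u)\,G_{jl}\le C(\cE+N(s)).
\end{equation}

Next let $\Phi(x)=s^2\phi(t)$, where $\phi'=t\psi'+(\frac n2+1)\psi$ and $\phi=0$ for $t\ge1$. Both $\int\Delta(\Phi(u))$ and $\int(\Delta_0\Phi)(u)J_u$ vanish, the latter by the degree formula. Subtracting them, and using \eqref{chain} and \eqref{alg1}, we get
\begin{equation}\label{c2}
s^{-n}\int_{U_s}\big(\partial_j\partial_l\Phi-\tfrac12\delta_{jl}\Delta_0\Phi\big)(u)\,G_{jl}=O(\cE+N(s)).
\end{equation}
A direct computation gives
\begin{align*}
\Delta_0\varphi_{jl}&=\big(4t\psi''+(2n+8)\psi'\big)s^{-2}x_jx_l+2\psi\,\delta_{jl},\\
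\partial_j\partial_l\Phi-\tfrac12\delta_{jl}\Delta_0\Phi&=4\phi''s^{-2}x_jx_l-\big(2t\phi''+(n-2)\phi'\big)\delta_{jl}.
\end{align*}
Since $4\phi''=4t\psi''+(2n+8)\psi'$, the terms in $x_jx_l$ cancel in the difference. What remains is
\[
\big(2t^2\psi''+(2n+2)t\psi'+\tfrac{n^2}2\psi\big)\delta_{jl}=2\big(t\partial_t+\tfrac n2\big)^2\psi\cdot\delta_{jl}.
\]
On the other hand,
\[
(s\partial_s)^2m(s)=4s^{-n}\int_{U_s}\big((t\partial_t+\tfrac n2)^2\psi\big)(|u|^2/s^2)\,\tr G .
\]
So the claim follows by subtracting \eqref{c2} from \eqref{c1}.
\end{proof}

We now iterate. Let $A$ be a large constant and $B(s)=A\cE(\tau/s)^\theta$. For $s\ge\Theta$ we have $B(s)\le CA\tau^\theta$, which is small once $A$ is fixed and $\eta$ is small. If $A$ is large enough, then $Q\le B$ on $[\tau/8,\tau]$.

Suppose that $Q\le B$ on $[s_0,\tau]$, where $\Theta\le s_0\le\tau/8$. By Claim \ref{nash},
\[
N\le\kappa B\ \text{ on }[s_0,\tau/4],\qquad\kappa:=C(A\tau^\theta)^{2/(n+2)}.
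\]
At $s=\tau/4$, \eqref{alg1} gives $|m|+|s\partial_sm|\le C\cE$. Integrating Claim \ref{concave} twice in the variable $\log(\tau/s)$, we find
\[
m(s)\le C\cE\big(1+\log^2(\tau/s)\big)+C\theta^{-2}\kappa B(s)\le C(A^{-1}+\kappa)B(s)
\]
on $[s_0,\tau/4]$. Multiply \eqref{alg2} by $\psi(|u|^2/s^2)$ and integrate. For $s\in[s_0,2s_0]$ this gives
\[
Q(s/2)\le Cm(s)+C(N(s)+\cE)\le C_2(A^{-1}+\kappa)B(s),
\]
with $C_2$ independent of $A$ and $s_0$. Fix $A\ge2C_2$, and then take $\eta$ so small that $C_2\kappa\le1/2$. Then $Q\le B$ on $[s_0/2,\tau]$. By induction, $Q\le B$ on $[\Theta,\tau]$. This proves the proposition for $s\le\tau/2$. For $\tau/2\le s\le2\tau$ it follows from the definition of $\cE$.
\end{proof}

\subsection{Completion of the proofs}
We no longer assume $\Theta<\tau$. By Lemma \ref{large} if $\Theta\ge\tau$, and by Proposition \ref{decay} otherwise,
\begin{equation}\label{fine}
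\sup_zW(z,2\Theta)\to0\quad\text{uniformly as }\lambda\to0 .
\end{equation}
Let $\xi$ be a random vector in $\R^{n+1}$ with a fixed smooth, rotationally invariant density supported in the unit ball. For small $r$ and $z\in S^n$, the point $z_{r,\xi}=(z+r\xi)/|z+r\xi|$ lies in $B_{3r/2}(z)$, and its law has density at most $Cr^{-n}$. For a $1$-Lipschitz function $\varphi$ on $M$, put
\[
v:=\Psi_*\varphi,\qquad\bar v(z):=\mathbb E\,v(z_{\Theta,\xi}).
\]

\begin{Lem}\label{recover}
For all $y\in M$, we have $|\varphi(y)-\bar v(\Psi(y))|\le C\Theta$.
\end{Lem}
\begin{proof}
Since $\Psi_*1=1$, we may assume $\varphi(y)=0$. Let $z=\Psi(y)$ and $B=B_{2\Theta}(z)$, and let $v_B$ be the mean of $v$ on $B$. By Lemma \ref{BV}, \eqref{fine} and the Poincar\'e inequality on $B$,
\begin{equation}\label{poin}
\int_B|v-v_B|\le C\Theta^{n+1}.
\end{equation}
In particular, $|\bar v(z)-v_B|\le C\Theta$.

For a small constant $c\le1$, the ball $B'=B_{c\Theta}(y)$ lies in $\Psi^{-1}(B)$. By \eqref{J} and \eqref{fine}, $\int_{B'}|J|\ge c_1\Theta^n$. Since $\deg\Psi=1$, a regular value with $N>1$ preimages has $(N-1)/2\ge N/3$ preimages at which $J<0$. So the integral of $|J|$ over the preimage of all such values in $B$ is at most
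\[
3\int_{\Psi^{-1}(B)}J_-\le C\nu(B)=o(\Theta^n).
\]
By the area formula, the regular values in $B$ that have exactly one preimage, and have it in $B'$, form a set of measure at least $c_1\Theta^n/2$. On this set $|v|\le\Theta$. Now \eqref{poin} gives $|v_B|\le C\Theta$.
\end{proof}

\begin{Lem}\label{pencil}
For all $z,z'\in S^n$, we have $|\bar v(z)-\bar v(z')|\le d_{S^n}(z,z')+C\Theta$.
\end{Lem}
\begin{proof}
Let $\gamma\colon[0,\ell]\to S^n$ be a unit speed minimal geodesic from $z$ to $z'$. Put
\[
r(t):=\max\big\{\Theta,\ \tfrac\tau2\min\{t,\ell-t\}\big\},\qquad\gamma_\xi(t):=\gamma(t)_{r(t),\xi}.
\]
Then $r(0)=r(\ell)=\Theta$, $r\le\tau_*$ and $|r'|\le\tau$. The speed $|\dot\gamma_\xi(t)|$ is a smooth function of the small vectors $r\xi$ and $r'\xi$, and it equals $1$ when they vanish. Its linear part has mean zero. Hence
\[
|\dot\gamma_\xi|\le C,\qquad\mathbb E|\dot\gamma_\xi|\le1+C\tau_*^2\le1+C\Theta .
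\]
Mollify $v$ and $\nu$ by averaging over small rotations. By Lemma \ref{BV}, the mollifications satisfy $|\nabla v_\epsilon|\le1+C\nu_\epsilon$, where $\nu_\epsilon$ is identified with its density. Integrate along $\gamma_\xi$, take expectations and let $\epsilon\to0$. We get
\[
|\bar v(z)-\bar v(z')|\le\ell+C\Theta+C\int_0^\ell W(\gamma(t),2r(t))\,dt .
\]
If $\Theta\ge\tau$, then $r\equiv\Theta$, and the last integral is at most $C\Theta$ by Lemma \ref{large}. If $\Theta<\tau$, Proposition \ref{decay} bounds it by
\[
C\int_0^\ell\min\{t,\ell-t\}^{-\theta}\,\cE(\gamma(t))\,dt .
\]
Since $\theta<1-1/q_0$, this is at most $C\Theta$ by \eqref{Eq} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Main Theorem 1]
By Corollary \ref{orient} and Proposition \ref{deg}, $\Psi$ is defined on the original manifold and has degree one. In particular, it is onto. Lemmas \ref{recover} and \ref{pencil} with $\varphi=d(x,\cdot)$ give
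\[
d(x,y)=\varphi(y)-\varphi(x)\le d_{S^n}(\Psi(x),\Psi(y))+C\Theta .
\]
Proposition \ref{upper} is the opposite inequality. The bound on $\lambda_{n+1}(\LE)$ is \eqref{next}.
\end{proof}

\begin{proof}[Proof of Main Theorem 1']
By \eqref{conn}, $|\nabla^E(\nabla f+f\be)|=|\nabla^2f+fg|$. The min-max principle then gives $\lambda_n(\LE)\le\delta^2$.
\end{proof}

\section{Examples}
Examples \ref{e1}--\ref{e3} prove Main Theorem 2 (i), and Example \ref{e4} proves (ii).

Let $g_0$ be the round metric and $g=e^{2v}g_0$, with $\|v\|_\infty$ small. The map $X+f\be\mapsto e^{-v}X+f\be$ is an isometry between the two bundles $E$. Under it, the two connections differ by $O(|v|+|\nabla v|)$. Using the $n+1$ parallel sections for $g_0$ as test sections, and the formula for the Ricci tensor of a conformal metric, we get
\begin{equation}\label{conf}
\lambda_{n+1}(\LE)\le C\|v\|_{W^{1,2}}^2,\qquad|\Ric_g-(n-1)g_0|\le C(|\nabla^2v|+|\nabla v|^2).
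\end{equation}

Suppose that $v\le0$ everywhere and that $v=-\epsilon$ on a great circle $\Gamma$, with $\epsilon>0$ small. Take $x\in\Gamma$ and any $y$. If $d_{g_0}(y,-x)\ge\epsilon$, then $d_g(x,y)\le\pi-\epsilon$. Otherwise $d_g(x,y)\le\pi e^{-\epsilon}+\epsilon\le\pi-\epsilon$. Every point of the round sphere has an antipode, so
\begin{equation}\label{far}
d_{GH}((S^n,g),S^n)\ge\epsilon/2 .
\end{equation}
Below, $d_\Gamma$ is the round distance to $\Gamma$, and $\chi\colon\R\to[0,1]$ is a smooth function equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$.

\begin{Example}\label{e1}
Let $n=2$ and $v\equiv-\epsilon$. Then $\rho=0$ and $\lambda_3(\LE)\le\lambda:=C\epsilon^2$. By \eqref{far}, the distance to $S^2$ is at least $c\lambda^{1/2}$.
\end{Example}

\begin{Example}\label{e2}
Let $n=3$. For small $r$, put $\epsilon=r^2$, $L=\log(1/r)$ and
\[
v=-\epsilon\,\chi(\log d_\Gamma/\log r).
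\]
The derivatives of $v$ are supported in $\{r\le d_\Gamma\le\sqrt r\}$. There $|\nabla v|\le C\epsilon/(Ld_\Gamma)$ and $|\nabla^2v|\le C/L$. By \eqref{conf}, $\rho=0$ and $\lambda_4(\LE)\le\lambda:=C\epsilon^2/L$. Since $\epsilon\ge c(\lambda\log(1/\lambda))^{1/2}$, \eqref{far} shows that the logarithm is necessary.
\end{Example}

\begin{Example}\label{e3}
Let $n\ge4$. For small $r$, put $\epsilon=\epsilon_1r^b$ and
\[
v=-\epsilon\,(1-\chi(d_\Gamma/r)).
\]
The support of $v$ has volume at most $Cr^{n-1}$. Hence $\|\rho\|_p\le C\epsilon r^{-2+(n-1)/p}=C\epsilon_1$. So $k(p,R)\le\epsilon_0$ if the constant $\epsilon_1(n,p,R)$ is small. By \eqref{conf}, $\lambda_{n+1}(\LE)\le\lambda:=Cr^{2b+n-3}$. By \eqref{far}, the distance to $S^n$ is at least $cr^b\ge c'\Theta(\lambda)$.
\end{Example}

In each example, $\lambda$ takes all small positive values. For $p=\infty$ and small $\epsilon_1$, the sectional curvatures of these metrics are close to $1$. So even a two-sided curvature bound does not improve the rate in Corollary \ref{point}.

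\begin{Example}\label{e4}
Let $n\ge3$. We attach a thin cylinder to the sphere through a slowly varying neck. Constructions of this kind for $p=n/2$ appear in \cite{Au2}. On $\R\times S^{n-1}$ consider
\[
g=e^{2a(s)}(ds^2+g_{S^{n-1}}),\qquad a(0)=0,\qquad a'(s)=-\zeta(s)\tanh s,
\]
where $\zeta\colon\R\to[0,1]$ is smooth. The choice $\zeta\equiv1$ gives the round sphere without its poles.

For large $L$, let $\zeta=1$ on $(-\infty,L]$, and let $\zeta$ decrease to $0$ on $[L,2L]$ with $|\zeta'|\le2/L$. Keep $\zeta=0$ until the resulting cylinder has length $R/2$. Then let $\zeta$ increase to $1$ on a unit interval and remain equal to $1$. The metric closes up smoothly at both ends. Apart from the cylinder, the region $\{s\ge L\}$ has length $O(Le^{-L})$. Hence $\liminf_{L\to\infty}\diam\ge\pi+R/2$, and every $R$-ball has volume at least $c(n,R)$.

The eigenvalues of $\Ric$ are
\[
-(n-1)a''e^{-2a}\quad\text{and}\quad\big((n-2)(1-a'^2)-a''\big)e^{-2a}.
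\]
We have $|a'|\le1$, $a''\le2/L$ on $[L,2L]$, and $a''\le0$ elsewhere. Therefore $\int\rho^{n/2}\le CL^{1-n/2}$, and $k(p,R)\le k(n/2,R)\to0$ for $1\le p\le n/2$. Finally, cut off the $n+1$ parallel sections of the round part on $\{L-1\le s\le L\}$. This gives $\lambda_{n+1}(\LE)\le Ce^{-(n-2)L}\to0$.
\end{Example}

\begin{thebibliography}{DWZ}
\bibitem[Ai]{Ai} M. Aino, \emph{Sphere theorems and eigenvalue pinching without positive Ricci curvature assumption}, arXiv:1808.05317.
\bibitem[Au1]{Au1} E. Aubry, \emph{Pincement sur le spectre et le volume en courbure de Ricci positive}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 387--405.
\bibitem[Au2]{Au2} E. Aubry, \emph{Finiteness of $\pi_1$ and geometric inequalities in almost positive Ricci curvature}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 675--695.
\bibitem[BS]{BS} E. Bru\`e and D. Semola, \emph{Constancy of the dimension for $\mathrm{RCD}(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. 73 (2020), 1141--1204.
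\bibitem[CMS]{CMS} F. Cavalletti, A. Mondino and D. Semola, \emph{Quantitative Obata's theorem}, arXiv:1910.06637.
\bibitem[CC]{CC} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997), 406--480.
\bibitem[CN]{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015), 1093--1165.
\bibitem[DWZ]{DWZ} X. Dai, G. Wei and Z. Zhang, \emph{Local Sobolev constant estimate for integral Ricci curvature bounds}, Adv. Math. 325 (2018), 1--33; arXiv:1601.08191.
\bibitem[Da]{Da} E. B. Davies, \emph{Non-Gaussian aspects of heat kernel behaviour}, J. London Math. Soc. 55 (1997), 105--125.
\bibitem[Ob]{Ob} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan 14 (1962), 333--340.
\bibitem[Pe]{Pe} P. Petersen, \emph{On eigenvalue pinching in positive Ricci curvature}, Invent. Math. 138 (1999), 1--21.
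\bibitem[PW]{PW} P. Petersen and G. Wei, \emph{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. 7 (1997), 1031--1045.
\bibitem[SC]{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.
\bibitem[Se]{Se} S. Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. 2 (1996), 155--295.
\bibitem[ZZ]{ZZ} Q. S. Zhang and M. Zhu, \emph{Li--Yau gradient bound for collapsing manifolds under integral curvature condition}, Proc. Amer. Math. Soc. 145 (2017), 3117--3126; arXiv:1607.05951.
\end{thebibliography}
\end{document}
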